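\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\iin}{\mathrm{in}}

\begin{document}

\title{Gorenstein and level initial complexes for symmetric minors of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $t$ the ideal of $t$-minors of a generic symmetric $n$ by $n$
matrix has a square-free initial ideal of the same Cohen-Macaulay type. In the Gorenstein
case, that is for $n-t$ even, it is the Stanley-Reisner ideal of an iterated cone over a
vertex decomposable sphere. For $t\ge 2$, an initial ideal with the same Betti numbers
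exists if and only if $n-t\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal that defines a Cohen-Macaulay ring. Passing to an initial
ideal usually increases the Betti numbers, including the last one. Conca, Ho\c{s}ten and
Thomas \cite[Questions 1.1 and 1.5]{CHT} asked which classical ideals have an initial ideal
with the same Betti numbers. As a substitute they asked for a square-free initial ideal with
the same number of generators and the same Cohen-Macaulay type, above all when $I$ is
Gorenstein. Square-free Gorenstein initial ideals are known for Pfaffians \cite{JW}, for
minors of a generic square matrix \cite{SW,RS} and for Pl\"ucker relations \cite{RW}.

Let $X=(x_{ij})$ be the symmetric $n\times n$ matrix of variables $x_{ij}=x_{ji}$, and let
$S=\KK[X]$, where $\KK$ is any field. For $2\le t\le n$ let $I_t$ be the ideal of $t$-minors
of $X$. The ring $S/I_t$ is Cohen-Macaulay, and it is Gorenstein exactly for $n-t$ even
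\cite{Kutz,Goto}. The initial ideal generated by the main diagonals of the minors \cite{C1}
is square-free and Cohen-Macaulay, but in general its type is too large.

Apart from the trivial case $t=n$, square-free Gorenstein initial ideals of $I_t$ have been
found for $t=2$, see \cite{CHT,BR}, and for $t=n-2$ by Conca, De Negri and Welker \cite{CDW}.
For $t=n-2$ the initial complex is an iterated cone over the boundary of a cyclic polytope,
and all Betti numbers are preserved. The range $2<t<n-2$ is left open in \cite{CDW}, and we
know of no later result on it. Outside the Gorenstein case, the Betti numbers can be
preserved for $t=n-1$ \cite[Example 1.2]{CHT}. For the $2$-minors of a generic rectangular
matrix, a level initial ideal was recently found by Bisio \cite{Bisio}.

Here we answer both questions for the ideals $I_t$, for all $n$ and $t$. In the spirit of
\cite{CHT,JW,SW,CDW} we use a reverse lexicographic order in which a band of prospective cone
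points comes last. In Section \ref{sec:leading} we define a simplicial complex whose nonfaces
are divisible by leading terms of minors. In Section \ref{sec:complex} we show that it behaves
like a subword complex of Knutson and Miller \cite{KM}, the Coxeter group being replaced by a
graded set with a family of involutions. A comparison of canonical modules then identifies it
with the initial complex, without a count of facets. Section \ref{sec:betti} deals with the
Betti numbers.

We do not decide whether our spheres are always polytopal. Every multi-associahedron of type
$A$ is a link in one of them (Proposition \ref{pr:link}). A positive answer would therefore
settle the polytopality of these multi-associahedra, which is an open problem, see
\cite{CLS,BGS}. Our result is the following.

\begin{Theorem}\label{main}
Let $2\le t\le n$. There is a reverse lexicographic term order $\prec$ on $S$ such that:
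\begin{enumerate}
\item the $t$-minors of $X$ are a Gr\"obner basis of $I_t$;
\item $\iin_\prec(I_t)$ is square-free and defines a level ring of the same Cohen-Macaulay
type as $S/I_t$; in particular, it defines a Gorenstein ring whenever $n-t$ is even;
\item $\iin_\prec(I_t)$ is the Stanley-Reisner ideal of an iterated cone over a vertex
decomposable complex of dimension $(t-1)(\lceil\frac{n-t}{2}\rceil+1)-1$, which is a sphere
for $n-t$ even and a ball for $n-t$ odd;
\item if $n-t\le 2$, then $\beta_{ij}(\iin_\prec(I_t))=\beta_{ij}(I_t)$ for all $i,j$.
\end{enumerate}
If $n-t\ge 3$, then there is no term order on $S$ for which the initial ideal of $I_t$ has
the Betti numbers of $I_t$.
\end{Theorem}

\section{Generalities}

Throughout the paper we set
\[
r=t-1,\qquad q=\Big\lfloor\frac{n-t}2\Big\rfloor,\qquad b=\Big\lceil\frac{n-t}2\Big\rceil,
\qquad p=q+1,\qquad c=p+b=n-r,
\]
and $N=\binom{c+1}2$. Thus $b=q$ if $n-t$ is even, and $b=p$ if $n-t$ is odd. For a
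homogeneous ideal $J$ of codimension $N$ we write
$\omega_{S/J}=\mathrm{Ext}^N_S(S/J,\omega_S)$ for the graded canonical module. The following
facts are due to Kutz \cite{Kutz}, Goto \cite{Goto} and Conca \cite{C2}.

\begin{Theorem}\label{th:basic}
The ring $S/I_t$ is Cohen-Macaulay of codimension $N$. Its canonical module is minimally
generated by $\tau$ elements of degree $\alpha$, where
\[
(\tau,\alpha)=\begin{cases}
\big(1,\ \frac{nr}{2}\big)&\text{if $n-t$ is even,}\\[3pt]
\big(\binom nr,\ \frac{(n+1)r}{2}\big)&\text{if $n-t$ is odd.}
\end{cases}
\]
\end{Theorem}

Here $-\alpha$ is the $a$-invariant. For $n-t$ odd the canonical module is, up to a shift,
the ideal generated by the $r$-minors of the first $r$ rows.

\begin{Remark}\label{re:complexes}
We recall some standard facts. A pure complex is vertex decomposable if it is a simplex, or
if it has a vertex whose link and deletion are vertex decomposable, the deletion being of
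full dimension. The property passes to cones and implies shellability \cite{PB}.

Let $\Delta$ be a shellable complex in which every ridge (face of codimension one) lies in at
most two facets. Then $\Delta$ is a sphere or a ball, and its boundary is generated by the
ridges lying in just one facet \cite[Proposition 4.7.22]{BLSWZ}. The ring $\KK[\Delta]$ is
Cohen-Macaulay. Its graded canonical module is the ideal generated by the monomials of the
interior faces \cite[Sections 5.6 and 5.7]{BH}. In a sphere every face is interior, including
the empty one.
\end{Remark}

The next lemma replaces the comparison of multiplicities used in \cite{CHT,JW,CDW}.

\begin{Lemma}\label{le:compare}
Let $J$ be an initial ideal of $I_t$, and let $J_0\subseteq J$ be a homogeneous ideal such
that $S/J_0$ is Cohen-Macaulay of codimension $N$. Assume that $\omega_{S/J_0}$ is a graded
submodule of a module $\mathfrak a$ generated by at most $\tau$ elements of degree $\alpha$.
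Then $J_0=J$ and $\omega_{S/J}=\mathfrak a$, and this module has exactly $\tau$ minimal
generators.
\end{Lemma}

\begin{proof}
The module $\omega_{S/J}\cong\mathrm{Hom}_S(S/J,\omega_{S/J_0})$ is the annihilator of $J$ in
$\omega_{S/J_0}$. The Hilbert functions of the local cohomology modules, and hence of their
duals, do not decrease on passing to an initial ideal \cite{Sbarra}. Therefore
\[
\tau=\dim_\KK(\omega_{S/I_t})_\alpha\le\dim_\KK(\omega_{S/J})_\alpha
\le\dim_\KK\mathfrak a_\alpha\le\tau .
\]
It follows that $\omega_{S/J}=\omega_{S/J_0}=\mathfrak a$. So $J$ annihilates the faithful
$S/J_0$-module $\omega_{S/J_0}$, and $J=J_0$.
\end{proof}

\section{The term order and the leading terms}\label{sec:leading}

Let $D_d=\{x_{ij}\mid j-i=d\}$ be the $d$th diagonal of $X$. We take for $\prec$ the degree
reverse lexicographic order with
\[
\underbrace{D_0\succ D_1\succ\cdots\succ D_b}_{B}\ \succ\
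\underbrace{D_{n-1}\succ D_{n-2}\succ\cdots\succ D_{n-q}}_{C}\ \succ\
\underbrace{D_{b+1}\cup\cdots\cup D_{b+r}}_{Z}.
\]
The order inside each diagonal and inside $Z$ is arbitrary. The sets $B$, $C$, $Z$ partition
the variables, because $b+r=n-q-1$. From $|Z|=r(2q+r+1)/2$ we get
\begin{equation}\label{eq:Z}
\alpha=|Z|\ \text{ if $n-t$ is even},\qquad \alpha=|Z|+r\ \text{ if $n-t$ is odd}.
\end{equation}
For $-n<i\le0$ we put $x_{ij}=x_{i+n,j}$. By a term of a minor we mean the monomial
contributed by one permutation.

\begin{Lemma}\label{le:diag}
Let $i_1<\dots<i_s$ and $j_1<\dots<j_s$ be elements of $\{1,\dots,n\}$ with
$|i_\lambda-j_\lambda|\le b$ for all $\lambda$. In the minor with these rows and columns, the
term $x_{i_1j_1}\cdots x_{i_sj_s}$ is strictly larger than every other term.
\end{Lemma}

\begin{proof}
A term involving a variable outside $B$ is smaller. Any other term different from the main
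diagonal contains entries $x_{ij'},x_{i'j}\in B$ with $i<i'$ and $j<j'$. Both $j-i$ and
$j'-i'$ lie strictly between $j-i'$ and $j'-i$. Replacing the two entries by
$x_{ij},x_{i'j'}$ therefore gives a strictly larger term in the variables of $B$. Repeating
this, we reach the main diagonal.
\end{proof}

\begin{Lemma}\label{le:corner}
Let $1\le k\le q$, $-k<i_1<\dots<i_t\le n-k$ and $1\le j_1<\dots<j_t\le n$. Assume that:
\begin{itemize}
\item $-b\le j_\lambda-i_\lambda\le q$ for all $\lambda$;
\item there is $y$ with $0\le y\le n-k-b$ such that, for all $\lambda$, one has
$j_\lambda\le y$ if and only if $i_\lambda\le y+b$.
\end{itemize}
Then $m=x_{i_1j_1}\cdots x_{i_tj_t}$ is the leading monomial of a $t$-minor of $X$.
\end{Lemma}

\begin{proof}
Let $i_1,\dots,i_\kappa$ be the non-positive row indices. Take the minor with columns
$j_1,\dots,j_t$ and rows
\[
i_{\kappa+1}<\dots<i_t<i_1+n<\dots<i_\kappa+n .
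\]
Then $m$ is one of its terms. The first $\kappa$ factors of $m$ lie in $C$, and we call their
product $m_C$. The other factors lie in $B$. Let $m'$ be the term of another permutation. We
show $m'\prec m$, and we may assume that $m'$ involves no variable of $Z$.

If the minor has $s$ columns $\le y$, then it has exactly $s-\kappa$ rows $\le y+b$. Hence
$m'$ uses at least $\kappa$ positions $(u,v)$ with $u-v>b$, and their entries lie in $C$.
Choose $\kappa$ of these positions and let $m'_C$ be the product of their entries. If they
are the positions of $m_C$, then Lemma \ref{le:diag} for the complementary minor gives
$m'\prec m$.

Otherwise we claim $m'_C\prec m_C$. A variable $x_{uv}\in C$ with $u>v$ stays in $C$ and
becomes larger when $u-v$ grows. So if two chosen positions $(u,v)$, $(u',v')$ satisfy $u<u'$
and $v>v'$, replacing them by $(u,v')$, $(u',v)$ strictly increases the product. When no such
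pair is left, the $\lambda$th position $(u,v)$ satisfies $u\le i_\lambda+n$ and
$v\ge j_\lambda$. Its entry is then smaller than $x_{i_\lambda j_\lambda}$ unless both
equalities hold. This proves the claim. Since the variables of $m/m_C$ are larger than all
variables of $C$, we get $m'\prec m$.
\end{proof}

For $t=n$ Lemma \ref{le:diag} gives $\iin_\prec(I_n)=(x_{11}\cdots x_{nn})$, and Theorem
\ref{main} is clear. From now on let $t<n$, so that $b\ge1$.

A \emph{cell} is a pair $(i,j)\in\ZZ^2$ with $1\le j\le n$ and $0\le j-i\le b$. Its
\emph{level} is $j-i$. We read the cells by increasing $j$ and, for fixed $j$, by increasing
$i$. Let $P$ be the set of cells with $i\ge1$ or $j-i\le q$. The map $(i,j)\mapsto x_{ij}$ is
a bijection from $P$ to $B\cup C$. For $F\subseteq P$ we write $x_F$ for the corresponding
square-free monomial.

A \emph{path} is an integer valued function $f$ on $\ZZ$, or on an interval of $\ZZ$, with
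$f(z+1)-f(z)=\pm1$. According to the sign, $[z,z+1]$ is an up-step or a down-step. The path
has a \emph{valley} at $z$ if $f(z\pm1)=f(z)+1$, and a \emph{peak} if $f(z\pm1)=f(z)-1$. The
\emph{level} $\phi(z)\in\{0,\dots,b\}$ of an integer $z$ is its distance from $2b\ZZ$. A path
is \emph{symmetric} if $f(z)$ depends only on $\phi(z)$. For example, $\phi$ is a symmetric
path. For $0\le d\le b$ let $T_d$ be the operator that raises all valleys of level $d$ by $2$:
\[
(T_df)(z)=\begin{cases}1+\min\{f(z-1),f(z+1)\}&\text{if }\phi(z)=d,\\
f(z)&\text{otherwise.}\end{cases}
\]
This is the familiar description of a sorting step by height functions. The operator $T_d$
preserves parity, symmetry and the pointwise order, and it commutes with minima. Moreover
$T_df\ge f$, and $T_df$ has no valley of level $d$.

For $F\subseteq P$ we obtain $T_Ff$ from $f$ by reading the cells of $P\setminus F$ and
applying $T_d$ for each cell of level $d$. Put $f_k(z)=|z+k|$. We define $\Delta$ as the set
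of all $F\subseteq P$ such that
\begin{equation}\label{eq:Delta}
(T_F\phi)(0)\ge2c\qquad\text{and}\qquad (T_Ff_k)(2b+k)\ge 2c\quad\text{for }1\le k\le q .
\end{equation}
By the properties of $T_d$, the set $\Delta$ is closed under taking subsets. We write
$I_\Delta$ for the ideal of $S$ generated by the $x_F$ with $F\subseteq P$, $F\notin\Delta$.

\begin{Lemma}\label{le:walk}
Let $F\subseteq P$, let $f$ be a path on $\ZZ$ and let $z_*\in\ZZ$. There is a sequence of
triples $(z,i,j)$ with $j-i=\phi(z)$, called a \emph{walk}, that leads from some
$(z_0,-\phi(z_0),0)$ to $(z_*,n-\phi(z_*),n)$ by moves of the following two kinds:
\begin{itemize}
\item a \emph{unit move} increases exactly one of $i,j$ by $1$ and changes $z$ by $\pm1$;
\item a \emph{diagonal move} increases both $i$ and $j$ by $1$, keeps $z$, and ends in a cell
that is not in $P\setminus F$.
\end{itemize}
The number of unit moves is $(T_Ff)(z_*)-f(z_0)$, and the number of diagonal moves is
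\begin{equation}\label{eq:count}
n+\tfrac12\big(\phi(z_0)+f(z_0)-\phi(z_*)-(T_Ff)(z_*)\big).
\end{equation}
\end{Lemma}

\begin{proof}
To a triple $(z,i,j)$ with $0\le j\le n$ assign the value of the path at $z$ after the first
$j$ columns have been read. Let $j\ge1$. If $(i,j)\notin P\setminus F$, this value equals that
of $(z,i-1,j-1)$. Otherwise it exceeds by $1$ the value held by a neighbor $z'=z\pm1$ at the
moment when $(i,j)$ is read. By the reading order, the latter is the value of $(z',i-1,j)$ if
$\phi(z')=\phi(z)+1$, and of $(z',i,j-1)$ if $\phi(z')=\phi(z)-1$. Going backwards in this way
until $j=0$ gives the walk and the number of unit moves. Formula \eqref{eq:count} follows,
because $i+j$ increases in total by $2n-\phi(z_*)+\phi(z_0)$.
\end{proof}

To \emph{unfold} a walk, exchange $i$ and $j$ in all triples with $0\le z\le 2b$. Since $i=j$
for $z\in\{0,2b\}$, the pair $(i,j)$ still increases by $(1,0)$ or $(0,1)$ in a unit move and
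by $(1,1)$ in a diagonal move. In the unfolded walk
\begin{equation}\label{eq:unfold}
i-j=b-|z-b|\qquad\text{whenever }-b\le z\le 3b .
\end{equation}

\begin{Proposition}\label{pr:nonface}
If $F\subseteq P$ and $F\notin\Delta$, then $x_F$ is divisible by the leading monomial of a
$t$-minor of $X$. In particular, $\emptyset\in\Delta$ and
$I_\Delta\subseteq\iin_\prec(I_t)$.
\end{Proposition}

\begin{proof}
The left-hand sides in \eqref{eq:Delta} are even, so one of them is at most $2c-2=2(n-t)$.
Take the corresponding walk from Lemma \ref{le:walk}.

\smallskip
\noindent{\sf Case 1:} $f=\phi$, or $f=f_k$ and $z_0\ge0$.

By \eqref{eq:count} there are at least $t+\phi(z_0)$ diagonal moves. For $f=f_k$ we use here
that $f_k(z_0)-\phi(2b+k)=z_0\ge\phi(z_0)$. At most $\phi(z_0)$ of these moves end in a row
$i\le0$. The others end in cells of $F$ with positive indices, and Lemma \ref{le:diag} applies
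to any $t$ of them.

\smallskip
\noindent{\sf Case 2:} $f=f_k$ and $z_0<0$.

Counting unit moves shows that every $z$ on the walk satisfies
$|z+k|+|2b+k-z|\le2(b+q)$. Hence $-q\le z\le 2b+q$, and $\phi(z_0)=-z_0$. The unfolded walk
goes from $(i,j)=(z_0,0)$ to $(n-k,n)$. By \eqref{eq:unfold} it satisfies $-b\le j-i\le q$,
and for $z=b$ it passes through a point $(y+b,y)$.

By \eqref{eq:count} there are at least $t+\max\{0,-k-z_0\}$ diagonal moves. So the last $t$ of
them end in points $(i_\lambda,j_\lambda)$ with $i_\lambda>-k$. Each of these points is either
a cell of level at most $q$, or the transpose of a cell in row $j_\lambda\ge1$. In both cases
the cell lies in $P$, and hence in $F$. Now Lemma \ref{le:corner} applies.
\end{proof}

\section{The initial complex}\label{sec:complex}

We now construct the graded set that takes the place of a Coxeter group. A \emph{profile} is a
symmetric path $\gamma$ with $\gamma(0)$ even and $\phi\le\gamma\le2c-\phi$. A level $d$ is
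\emph{movable} for $\gamma$ if adding $2$ to, or subtracting $2$ from, all values of level $d$
gives a profile. Adding requires a valley and subtracting requires a peak, so at most one of
the two is possible. Put $\mu(z)=(\gamma(z)-z)/2$. This function drops by $1$ along each
down-step of $\gamma$, is constant along each up-step, and satisfies $\mu(z+2b)=\mu(z)-b$.

Let $L=[-p,2b+p]\subset\ZZ$ and $\theta(z)=2c-|z-2b|$. Then $\theta(z)=|z|$ at the two ends of
$L$, and $\theta(z)>|z|$ in its interior. To a profile $\gamma$ we attach the path
\[
H(z)=\max\big\{|z|,\ \min\{\gamma(z),\theta(z)\}\big\},\qquad z\in L .
\]
It has exactly $p$ down-steps, and $\nu(z)=(H(z)-z)/2$ is the number of those to the right of
$z$. Using $\gamma(z)\ge|z|$ on $[-b,0]$ and $\gamma\le\theta$ on $[2b,3b]$, one gets
\begin{equation}\label{eq:nu}
\nu(z)=\max\big\{0,\min\{\mu(z),p\}\big\}\qquad\text{for }z\in L\cap[-b,3b].
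\end{equation}
A \emph{contact} of $\gamma$ is a point $z$ between two consecutive down-steps of $H$. At a
contact one has $1\le\nu(z)\le q$.

\begin{Lemma}\label{le:contact}
A profile $\gamma$ has at most one contact of each level, and none of a movable level. If
$n-t$ is odd, then every contact $z$ lies between two down-steps of $\gamma$ and satisfies
$0<\phi(z)<b$ and $1\le\mu(z)\le q$.
\end{Lemma}

\begin{proof}
Let $z$ be a contact. Then $z\in[-b,3b]$. By \eqref{eq:nu} we have $\mu(z)=\nu(z)$, and every
down-step of $H$ inside $[-b,3b]$ is a down-step of $\gamma$.

Assume first $-b<z<3b$, which is automatic for $n-t$ odd. Then both steps of $\gamma$ at $z$
go down, so $\phi(z)$ is not movable. Also $0<\phi(z)<b$, since a symmetric path has a peak or
a valley at each multiple of $b$. At the points of $-z+2b\ZZ$ both steps go up. So any contact
$z'$ of the same level lies in $z+2b\ZZ$. If $z'\ne z$, then $|\mu(z')-\mu(z)|\ge b\ge q$,
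which is impossible.

Otherwise $b=q$ and $z\in\{-b,3b\}$. If $z=-b$, then $\mu(z)=q$ and $\gamma$ has a peak of
height $b$ at level $b$. If $z=3b$, then $\mu(z)=1$ and $\gamma$ has a valley of height
$3b+2=2c-b$ at level $b$. These two possibilities exclude each other, and in neither of them
is $b$ movable.
\end{proof}

A \emph{state} is a pair $\sigma=(\gamma,\pi)$ of a profile and a permutation $\pi$ of
$\{1,\dots,p\}$. We regard $\pi(m)$ as a label on the $m$th down-step of $H$ from the right.
The \emph{length} of $\sigma$ is
\[
\ell(\sigma)=\frac12\sum_{d=0}^b(\gamma(d)-d)+\mathrm{inv}(\pi),
\]
where $\mathrm{inv}$ counts inversions. The state $\hat0=(\phi,\mathrm{id})$ has length $0$.
If $w_0$ is the order reversing permutation, then $\hat1=(2c-\phi,w_0)$ has length
\[
\sum_{d=0}^b(c-d)+\binom p2=\binom{c+1}2=N .
\]
For $0\le d\le b$ define the state $s_d\sigma$ as follows:
\begin{itemize}
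\item if $d$ is movable, change $\gamma$ by $\pm2$ at level $d$;
\item if there is a contact $z$ of level $d$, exchange $\pi(m)$ and $\pi(m+1)$ for
$m=\nu(z)$;
\item in all other cases put $s_d\sigma=\sigma$.
\end{itemize}
By Lemma \ref{le:contact} this is a well defined involution. It changes the length by $\pm1$
unless it fixes $\sigma$.

The \emph{run} of a set $E\subseteq P$ starts in $\hat0$ and reads the cells of $E$. A cell of
level $d$ that is read in the state $\sigma$ is \emph{active} if
$\ell(s_d\sigma)>\ell(\sigma)$. In that case the run moves to $s_d\sigma$, and otherwise it
stays in $\sigma$. The cell is \emph{idle} if $s_d\sigma=\sigma$. We call $E$ \emph{reduced}
if all its cells are active and its run ends in $\hat1$. A reduced set has $N$ elements.

\begin{Proposition}\label{pr:run}
A set $F\subseteq P$ lies in $\Delta$ if and only if the run of $P\setminus F$ ends in
$\hat1$.
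\end{Proposition}

\begin{proof}
At any moment of the run let $(\gamma,\pi)$ be the current state. Let $g$ and $g_k$ be the
paths obtained from $\phi$ and $f_k$ by the operators $T_d$ of the cells read so far. A cell
of level $d$ replaces $\gamma$ by $\min\{T_d\gamma,2c-\phi\}$. By induction, and since
$\theta\le2c-\phi$,
\begin{equation}\label{eq:gamma}
\gamma=\min\{g,2c-\phi\},\qquad H(z)=\max\big\{|z|,\min\{g(z),\theta(z)\}\big\}.
\end{equation}
In particular, $\gamma=2c-\phi$ if and only if $g(0)\ge2c$. For $1\le k\le q$ and $z\in L$ put
\[
h_k(z)=z+k+2\,\#\{m\le\nu(z)\mid\pi(m)>k\}.
\]
This is a path whose down-steps are the down-steps of $H$ with label $>k$. At both ends of $L$
it has the value $\theta(z-k)$, whatever the state. We claim that throughout the run
\begin{equation}\label{eq:sandwich}
\min\{g_k(z),\ g(z)+k,\ \theta(z-k)\}\ \le\ h_k(z)\ \le\ g_k(z)\qquad\text{for all }z\in L .
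\end{equation}

At the start $h_k=g_k$. Suppose a cell of level $d$ has just been read, and let all symbols
refer to the new situation. Only values at points of level $d$ have changed, and at the ends
of $L$ the claim clearly persists. So let $z$ be an interior point of level $d$; then
\eqref{eq:sandwich} holds at $z\pm1$. The upper bound at $z$ follows from
\[
h_k(z)\le1+\min\{h_k(z-1),h_k(z+1)\}\le 1+\min\{g_k(z-1),g_k(z+1)\}=g_k(z).
\]
The left-hand side of \eqref{eq:sandwich} changes by at most $1$ between neighbors. Hence the
lower bound holds at $z$ unless $h_k$ has a valley at $z$.

Assume that it has one, and put $m=\nu(z)$. Then $[z-1,z]$ is a down-step of $H$ and
$\pi(m+1)>k$. If $[z,z+1]$ were also a down-step of $H$, then $z$ would be a contact with
$\pi(m)\le k<\pi(m+1)$, and $s_d$ would increase the length. This cannot happen right after a
cell of level $d$. So $H$ has a valley at $z$.

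On the other hand, neither $g$ nor $\theta$ has a valley at $z$, and so neither has
$M=\min\{g,\theta\}$. Thus some neighbor $z'$ of $z$ satisfies $M(z')<M(z)\le H(z)<H(z')$. By
\eqref{eq:gamma} this forces $H(z')=|z'|$, whence $M(z)\le H(z)\le|z|$. As $\theta(z)>|z|$, we
get $g(z)\le|z|$.

Suppose $z<0$. Then $|z|=d$, and $g\ge\phi$ gives $g(z)=d$. The neighbor of $z$ at which $g$
is smaller must then have level $d-1$. By symmetry $g(z+1)=d-1$, so $H(z+1)=d-1<H(z)$, a
contradiction. Hence $z\ge0$ and $h_k(z)\ge z+k\ge g(z)+k$. This proves \eqref{eq:sandwich}.

Now consider the end of the run. Each of the two conditions in the proposition implies
$g(0)\ge2c$ and $\gamma=2c-\phi$, so we assume this. Then $g(2b+k)+k\ge g(2b)\ge2c$ and
$\theta(2b)=2c$. By \eqref{eq:sandwich}, the inequality $g_k(2b+k)\ge2c$ is therefore
equivalent to $h_k(2b+k)\ge2c$. Since $\nu(2b+k)=p-k$, the latter says that $\pi(m)>k$ for all
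$m\le p-k$. This holds for all $1\le k\le q$ if and only if $\pi=w_0$.
\end{proof}

The vertex decomposition in the next proof is the one used for subword complexes in \cite{KM}.

\begin{Proposition}\label{pr:ball}
The facets of $\Delta$ are the complements of the reduced sets. The complex $\Delta$ is vertex
decomposable, and it is a sphere or a ball. If $F\in\Delta$ and the run of $P\setminus F$ has
an idle cell, then $F$ lies in the boundary of $\Delta$.
\end{Proposition}

\begin{proof}
If a run ends in $\hat1$, then its active cells form a reduced set. Together with Proposition
\ref{pr:run} this gives the first assertion.

For an initial segment $P_0$ of $P$ and a face $F_0\subseteq P_0$ of $\Delta$ put
\[
\Gamma=\{G\subseteq P\setminus P_0\mid F_0\cup G\in\Delta\}.
\]
Let $\sigma$ be the final state of the run of $P_0\setminus F_0$. As before $\Gamma$ is pure,
and each of its facets omits $N-\ell(\sigma)$ cells of $P\setminus P_0$. We show that $\Gamma$
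is vertex decomposable by induction on $|P\setminus P_0|$, the case $P_0=P$ being trivial. Let
$e$ be the first cell of $P\setminus P_0$. The deletion of $e$ is a complex of the same form.
If $e$ is not a vertex of $\Gamma$, we are done. Otherwise the link of $e$ is also of this
form. If $e$ is not active in the state $\sigma$, then link and deletion coincide and $\Gamma$
is a cone. If $e$ is active, then the deletion has the dimension of $\Gamma$. This completes
the induction, and $P_0=\emptyset$ gives $\Delta$.

Next let $E\subseteq P$ have $N+1$ elements. Suppose that $E\setminus\{e'\}$ and
$E\setminus\{e\}$ are both reduced, with $e'$ before $e$. Let $d$ be the level of $e$, and let
$\sigma$ be the state reached by the cells of $E$ preceding $e$. In both runs the cells after
$e$ act by the same bijections and lead to $\hat1$. So the run of $E\setminus\{e'\}$ is in the
state $\sigma$ just after reading $e$. As $e$ is active in that run,
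\begin{equation}\label{eq:descent}
\ell(s_d\sigma)<\ell(\sigma).
\end{equation}
If $E\setminus\{e''\}$ were reduced for some $e''$ after $e$, then $e$ would be active in the
state $\sigma$, against \eqref{eq:descent}. So every ridge lies in at most two facets, and
$\Delta$ is a sphere or a ball by Remark \ref{re:complexes}.

Finally let $e$ be idle in the run of $P\setminus F$, and let $E$ consist of $e$ and the
active cells. Then $P\setminus E$ is a ridge containing $F$. Removing from $E$ a cell before
$e$ does not give a reduced set, since \eqref{eq:descent} fails. Removing a cell after $e$
does not either, since $e$ remains idle. So this ridge lies in only one facet.
\end{proof}

For $n-t$ odd we need more information on the interior faces.

\begin{Lemma}\label{le:interior}
Let $n-t$ be odd and let $F$ be an interior face of $\Delta$. Then $x_F$ is divisible by
$x_{i_1,b+1}x_{i_2,b+2}\cdots x_{i_r,b+r}$ for some $1\le i_1<\dots<i_r\le n$.
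\end{Lemma}

\begin{proof}
Here $q=b-1$, $c=2b$ and $n=r+2b$. By Proposition \ref{pr:ball} the run of $P\setminus F$ has
no idle cell. Along this run let $f$ be the path obtained from $f_b$ by the operators of the
cells read so far. We claim that at every moment
\begin{equation}\label{eq:front}
-b\le z\le b\ \text{ and }\ \mu(z)\le b\quad\Longrightarrow\quad f(z)=z+b .
\end{equation}
This holds at the start, and $\mu$ never decreases during the run. Suppose that it first
fails, at the point $z$, after a cell $e$ of level $d$. Then $\phi(z)=d$, and just before $e$
the path $f$ has a valley of height $z+b$ at $z$. Let $\gamma$ be the profile just before $e$.

If $z=-b$, then $\gamma\ge\phi$ gives $\mu(z)=b$ and $\gamma(z)=\phi(z)$. If $z>-b$, then
\eqref{eq:front} gives $\mu(z-1)>b$, so $\mu(z)=b$ and $[z-1,z]$ is a down-step of $\gamma$.
In both cases $\gamma$ cannot be lowered at level $d$. Nor is it raised by $e$, because
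$\mu(z)\le b$ still holds afterwards. So $d$ is not movable. By Lemma \ref{le:contact}, a
contact $z'$ of level $d$ would require $z>-b$ and $z'\in z+2b\ZZ$. Then $\mu(z')$ would be a
multiple of $b$, whereas $1\le\mu(z')\le b-1$. Hence $e$ is idle, a contradiction.

Since $\gamma(b)\le2c-b=3b$, we always have $\mu(b)\le b$. So \eqref{eq:front} gives
$(T_Ff_b)(b)=2b$. Take the walk of Lemma \ref{le:walk} for $f_b$ and $z_*=b$. It has
$2b-|z_0+b|$ unit moves. This forces $-b\le z_0\le b$, and every unit move increases $z$. By
\eqref{eq:unfold}, every unit move of the unfolded walk increases $i$. The unfolded walk
starts in a column $j\le0$ and ends in $(n,b+r)$. So for each $j=b+1,\dots,b+r$ a diagonal
move ends in a point $(i,j)$. As $i\ge j-b\ge1$, the corresponding cell lies in $P$, and hence
in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1)--(3)]
The ideal $I_\Delta$ is the Stanley-Reisner ideal of the iterated cone over $\Delta$ with cone
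points $Z$. By Propositions \ref{pr:nonface} and \ref{pr:ball} it is contained in
$\iin_\prec(I_t)$, and $S/I_\Delta$ is Cohen-Macaulay of codimension $N$. Let $x_Z$ be the
product of the variables in $Z$. By Remark \ref{re:complexes}, $\omega_{S/I_\Delta}$ is the
ideal of $S/I_\Delta$ generated by the monomials $x_Zx_F$, where $F$ is an interior face.

Let $\mathfrak a\subseteq S/I_\Delta$ be the ideal generated by $x_Z$ if $n-t$ is even, and by
the products of $x_Z$ with the $\binom nr$ monomials of Lemma \ref{le:interior} if $n-t$ is
odd. Then $\omega_{S/I_\Delta}\subseteq\mathfrak a$. By \eqref{eq:Z} the ideal $\mathfrak a$
is generated by at most $\tau$ elements of degree $\alpha$. Lemma \ref{le:compare} now gives
$\iin_\prec(I_t)=I_\Delta$ and part (2). Part (1) follows from Proposition \ref{pr:nonface}.

Since $\omega_{S/I_\Delta}=\mathfrak a$, the empty face is interior exactly when $n-t$ is
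even. So $\Delta$ is a sphere in this case and a ball otherwise. Its facets have
$\binom{n+1}2-|Z|-N=r(b+1)$ elements, which completes part (3).
\end{proof}

\begin{Example}
Let $t=n-2$, so that $b=q=1$. The $2n$ cells have levels $1,0,1,0,\dots$. There are six
profiles, with $(\gamma(0),\gamma(1))$ equal to $(0,1)$, $(2,1)$, $(2,3)$, $(4,3)$, $(4,5)$,
$(6,5)$. Only the first and the last have a contact. So the reduced sets are the $6$-subsets
with alternating levels. By Gale's evenness condition $\Delta$ is the boundary of the
$(2n-6)$-dimensional cyclic polytope with $2n$ vertices, as in \cite{CDW}.
\end{Example}

\begin{Proposition}\label{pr:link}
Let $n-t=2q\ge2$. The link of $F_0=\{(1,1),\dots,(r,r)\}$ in $\Delta$ is isomorphic to the
multi-associahedron of $r$-triangulations of a convex $(q+2r+1)$-gon.
\end{Proposition}

\begin{proof}
The set $F_0$ is a face because $r<t$. In a reduced set exactly $c-d$ cells of level $d$ raise
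the profile, and between two raises at level $d-1$ there is one at level $d$. If the set
avoids $F_0$, its raising cells of level $0$ are the $c$ cells $(j,j)$ with $j>r$. By
induction on the level, its raising cells are exactly the cells $(i,j)$ with $i>r$.

Consider any set that contains these cells and avoids $F_0$. A cell of level $d\ge1$ in a row
$i\le r$ precedes all cells of level $\ge d-1$ in rows $>r$. Inductively, when it is read we
still have $\gamma=\phi$ at the levels $\ge d-1$. Then $-d$ is a contact with $\nu(-d)=d$. So
the cell leaves $\gamma$ unchanged, and $s_d$ acts on $\pi$ as the transposition
$\rho_d=(d,d+1)$. Hence the link is the subword complex of $w_0$ for the word
\[
(\rho_q\cdots\rho_1)^r\,(\rho_q\cdots\rho_1)(\rho_q\cdots\rho_2)\cdots(\rho_q).
\]
This is the $r$th multi-cluster complex of type $A_q$, which is isomorphic to the stated
multi-associahedron, see \cite[Section 2]{CLS}.
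\end{proof}

\section{The Betti numbers}\label{sec:betti}

Part (4) of Theorem \ref{main} follows from part (2) by known arguments. For $t=n-1$ every
Cohen-Macaulay initial ideal of $I_t$ has the Betti numbers of $I_t$
\cite[Example 1.2]{CHT}. For $t=n-2$ every Gorenstein initial ideal has them, since both rings
are compressed of the same codimension and the same even regularity \cite[Section 2]{CDW}. It
remains to prove the last assertion of the theorem.

\begin{Proposition}
Let $t\ge2$ and $n\ge t+3$. No term order $<$ on $S$ satisfies
$\beta_{ij}(\iin_<(I_t))=\beta_{ij}(I_t)$ for all $i,j$.
\end{Proposition}

\begin{proof}
Grade $S$ by $\deg x_{ij}=\mathbf e_i+\mathbf e_j\in\ZZ^n$. We view a monomial as a multigraph
with loops on $\{1,\dots,n\}$, so that its multidegree lists the degrees of the vertices.

Suppose the Betti numbers agree. By semicontinuity the $\ZZ^n$-graded Betti numbers agree as
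well. Restricting to multidegrees supported on a set $W$, we get the same for the $t$-minors
of the principal submatrix on $W$. In particular we may assume $n=t+3\ge5$.

Let $|W|=t+2$. The ideal of $t$-minors on $W$ is Gorenstein. By Theorem \ref{th:basic} the
last shift in its resolution has degree $2(t+2)$, and by symmetry it has multidegree
$(4,\dots,4)$. So its initial ideal is a Gorenstein monomial ideal whose last shift, in the
grading by monomials, is a $4$-regular multigraph $m_W$ on $W$. By self-duality of the
resolution every minimal generator divides $m_W$. Thus the leading monomial of each $t$-minor
with indices in $W$ divides $m_W$.

\smallskip
\noindent{\sf Step 1:} $m_W$ is connected and square-free.

For $|V|=t+1$ let $G_V$ be the simple graph on $V$ formed by the edges, other than loops, that
occur in leading monomials of $t$-minors with indices in $V$. For $u\ne v$ in $V$, the leading
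monomial of the minor with rows $V\setminus\{u\}$ and columns $V\setminus\{v\}$ has $u$ and
$v$ as its only vertices of odd degree. So it joins $u$ to $v$, and $G_V$ is connected.

It follows that $m_W$ is connected and stays so when a vertex is removed. In particular, each
vertex $u$ has at least two neighbors other than itself. Let $v,v'$ be any two of them. The
principal minor on $W\setminus\{v,v'\}$ shows that $u$ still has degree at least $2$ after $v$
and $v'$ are removed. As $u$ has degree $4$, the edges $uv$ and $uv'$ are simple and $u$
carries at most one loop.

\smallskip
\noindent{\sf Step 2:} $m_W$ has a loop at every vertex.

It suffices to show that the leading monomial of each principal $t$-minor on $W$ is its main
diagonal. In characteristic $2$ the terms of a permutation and of its inverse cancel, unless
the permutation is an involution. So the main diagonal is the only square-free monomial of the
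minor, and Step 1 applies.

Let the characteristic be different from $2$, and let $V\subset W$ with $|V|=t+1$. Every
multigraph on $V$ with $t$ edges and all degrees $\le2$ occurs in a $t$-minor, with a power of
$2$ as coefficient up to sign. Call a monomial \emph{extremal} if it is the largest of its
multidegree. Divisors of extremal monomials are extremal. Let $m$ be the extremal $2$-regular
multigraph on $V$. By Petersen's theorem every $4$-regular multigraph is a product of two
$2$-regular ones, so $m^2$ is extremal. Hence each divisor of $m^2$ with $t$ edges and all
degrees $\le 2$ is the leading monomial of a $t$-minor, and it is square-free by Step 1.

Suppose that $m$ has a cycle of length $\ge2$, where a double edge counts as a $2$-cycle.
Replace this cycle by a maximum matching of it, with every edge doubled. If the cycle is odd,
$t$ edges remain. If it is even, $t+1\ge3$ edges remain, and we drop one of them while keeping
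a double edge. In both cases we get a divisor of $m^2$ as above that is not square-free, a
contradiction.

So $m$ consists of loops, and therefore $x_{uu}x_{vv}>x_{uv}^2$ for all $u\ne v$ in $V$.
Comparing squares, we see that the main diagonal leads in every principal minor on $V$.

\smallskip
\noindent{\sf Step 3:} Conclusion.

By Steps 1 and 2, removing the loops from $m_W$ leaves a cycle through all of $W$. Call it
$\Gamma_u$ when $W=\{1,\dots,n\}\setminus\{u\}$. For $u\ne v$ and
$V=\{1,\dots,n\}\setminus\{u,v\}$, both $\Gamma_u-v$ and $\Gamma_v-u$ are trees on $V$ that
contain the connected graph $G_V$. So they are equal. Hence the union $G$ of all the
$\Gamma_u$ satisfies $G-v=\Gamma_v$ for every $v$.

Fix a vertex $u$. Removing one of its neighbors shows that $u$ has degree $3$ in $G$. As
$n\ge5$, some $v\ne u$ is not adjacent to $u$. Then $u$ has degree $3$ in the cycle $G-v$,
which is absurd.
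\end{proof}

\end{document}
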